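# Optimal Time and Space Construction of Re-Pair Grammars for Integer Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Re-Pair is a widely used grammar compressor whose main drawback is its working memory. We study two problems for a rewritable string of length $N$ over an integer alphabet whose characters all occur: overwriting the string with its Re-Pair grammar, and restoring the string from that output. On a word RAM with $\lceil\log N\rceil$-bit words, we solve both deterministically in $O(N)$ time with $O(1)$ extra words, which is optimal in both measures. The best earlier bounds in this model were $O(N)$ expected time with $(1+\epsilon)N+\sqrt N$ extra words [Bille, Gørtz and Prezza, DCC 2017] and $O(N^2)$ time with $O(1)$ extra words [Köppl et al., Algorithms 2021].

**Keywords:** Re-Pair, Byte-Pair Encoding, In-Place Algorithm

## 1 Introduction

Re-Pair [13] compresses a string by repeatedly replacing a most frequent pair of adjacent symbols with a new symbol. It has been applied to texts, graphs [5] and trees [14]. When stopped after a prescribed number of steps it is known as byte-pair encoding [8], a standard way of building vocabularies for language processing [18]. Fast implementations keep a frequency table and occurrence lists for the pairs, and these are larger than the string itself.

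We consider computing the Re-Pair grammar in the memory that holds the input, and restoring the input afterwards. The input is a rewritable array of $N$ words of $w=\lceil\log N\rceil$ bits. It holds a string over $\{0,\dots,\sigma-1\}$ in which every character occurs. Arithmetic and bit operations on $O(1)$ words take constant time. An algorithm is *in-place* if it uses $O(1)$ words outside this array. In particular, the grammar must be left in the array.

**Re-Pair construction.** Larsson and Moffat [13] compute Re-Pair in $O(N)$ expected time with $5N+4\sigma^2+4m+\sqrt N$ extra words, where $m$ is the number of rules. Bille, Gørtz and Prezza [1] obtained $O(N/\epsilon)$ expected time with $(1+\epsilon)N+\sqrt N$ extra words, and $O(N\log N)$ expected time with $N+\sqrt N$ extra words. They later improved the constant for small alphabets [2]. Sakai et al. [16] work on a compressed representation, which saves space on highly compressible inputs. Köppl et al. [12] gave the first nontrivial in-place algorithm. It takes $O(N^2)$ time, and word packing saves at most a logarithmic factor. To our knowledge, it has been open whether Re-Pair can be computed in-place in $O(N^{2-\epsilon})$ time, and whether it can be computed in linear time with $o(N)$ extra words.

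We answer both questions with a deterministic in-place linear time algorithm. Our starting point is Goto's in-place suffix sorting [9]. Goto runs a known algorithm while keeping its tables inside the array being computed, and makes room by omitting what the bucket of an element already implies. Re-Pair has no empty output array, so here the room must come from the input. We show that the repetitions that give Re-Pair work to do also provide the room for that work. We further show that the occurrence lists of frequent pairs can replace the symbols they describe, with space left over.

**Related techniques.** Working in phases with a frequency threshold, in space freed by earlier replacements, is due to Köppl et al. [12]. Bille et al. [1] store occurrences as positions sorted by their pairs. Temporarily compressing an input to gain workspace was used for sorting in [7, 3]. Our representations also use the sort transform of Schindler [17], the parity sampling of compressed suffix arrays [10], and shortcuts for inverting permutations [15].

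As in [12], ties between equally frequent pairs are broken by the algorithm. Köppl et al. also handle texts packed into fewer than $\log N$ bits per symbol, which we do not address. Our constants are large, and we make no claim of practicality.

**Restoring the input.** The algorithm of [12] can recover its input in-place in $O(N^2)$ time. Ours does so in $O(N)$ time.

**Organization.** Section 2 fixes notation, and Section 3 describes the framework that we implement. Section 4 gives the construction algorithm and Section 5 the restoration algorithm. Appendix A treats strings in which almost all characters are distinct.

## 2 Preliminaries

Logarithms are binary, and $\lambda=\log N$. We assume that $N$ exceeds a sufficiently large constant.

For a string $S$ and $1\le i<|S|$, *boundary* $i$ lies between $S[i]$ and $S[i+1]$, and its *bigram* is $S[i]S[i+1]$. A *cluster* is a maximal interval of boundaries with the same bigram. The *frequency* of a bigram is its maximum number of non-overlapping occurrences. It equals the sum of $\lceil \ell/2\rceil$ over the sizes $\ell$ of its clusters. Hence a bigram of frequency $f$ has at most $2f$ boundaries.

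A *turn* chooses a bigram $xy$ of maximum frequency $f\ge2$ and creates a rule $X\to xy$, where the *name* $X$ is the next unused integer. It then replaces occurrences of $xy$ by $X$ greedily from left to right. Each of these $f$ *replacements* removes one boundary, and the other boundaries keep their identity.

Re-Pair starts from the input $T$ and performs turns while it can. The output is the right-hand sides of the $m$ rules, in order, followed by the final string. It has at most $N$ symbols, since a turn shortens the string by at least two. Every character and name occurs in the output, so $\sigma+m\le N$ and all names fit in a word.

We use three standard tools.

- Radix sort in base $\lceil N^{0.01}\rceil$ sorts $k$ records of $O(1)$ words in $O(k+N^{0.01})$ time and words.
- The $\gamma$-code [6] writes $x\ge1$ in at most $2\log x+1$ bits. By concavity, $t$ numbers with sum at most $N$ take at most $t(2\log(N/t)+1)$ bits.
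- A bit vector of length $\ell$ can be prepared for constant time rank and select queries in $O(\ell)$ time and $O(\ell)$ bits [11, 4].

The last two use shared lookup tables of $O(\sqrt N)$ words.

## 3 Pair Replacement Framework

We group the turns into *phases*, following [12]. A phase on the current string $S$ has three steps.

1. Choose a threshold $\theta\ge2$ and a set of *active* bigrams, including a most frequent one, such that all other bigrams have frequency at most $\theta$. The boundaries of these bigrams are also called active.
2. Simulate turns of frequency at least $\theta$ on the active boundaries.
3. Apply the resulting *edits* to $S$. An edit deletes or inserts one symbol.

**Lemma 1.** *Let $S'$ be obtained from $S$ by some turns. All boundaries with a given bigram $xy$ in $S'$ had one and the same bigram in $S$. Its frequency in $S$ is at least that of $xy$ in $S'$.*

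*Proof.* Expand the new names. The bigram in $S$ consists of the last symbol of the expansion of $x$ and the first symbol of that of $y$. Disjoint occurrences of $xy$ expand to disjoint substrings. ∎

Thus the maximum frequency never increases. Throughout a phase, every bigram has either only active or only inactive boundaries, and in the latter case its frequency is at most $\theta$. So Step 2 performs legal turns.

For Step 1 we use the batched counting of [12], with radix sort in place of comparisons.

**Lemma 2.** *Suppose that $S$ can be scanned in $O(N)$ time, and let $\sqrt N\le k=O(N)$. Each of the following takes $O(N)$ time and $O(k)$ words.*

*(a) Given at most $k$ bigrams, report their boundaries from left to right, each with the number of its bigram.*

*(b) If the scan marks $O(k)$ boundaries, find the $k$ most frequent bigrams among those with a marked boundary (all of them if there are fewer), with their frequencies.*

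*The constant in the number of marks affects only the time.*

*Proof.* For (a), cut the scan into chunks of $k$ boundaries. Sort each chunk together with the given bigrams, label the matches, and sort back by position.

For (b), take the marked boundaries in $O(1)$ batches of size $k$. Apply (a) to the bigrams of a batch and count non-overlapping occurrences greedily. Merge the result with the best $k$ bigrams so far, removing duplicates by sorting. ∎

Let there be $d$ active bigrams, numbered in lexicographic order, and $H$ active boundaries, numbered from left to right. An *index* is a read-only structure that gives each of the following in constant time:

- the number of the bigram of active boundary $j$;
- whether $j$ and $j+1$ are adjacent in $S$;
- the ends of the cluster of $j$;
- the next element in the left-to-right list of boundaries of an active bigram.

Step 2 is essentially the algorithm of [13], with its arrays initialized lazily from the index.

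**Lemma 3.** *Suppose that we have an index, the active bigrams with their frequencies, and a budget $\beta$ with $f\le\beta\le H$, where $f$ is the maximum frequency. In $O(d+\sqrt{H\beta})$ time and words, we can simulate turns until at least $\beta$ replacements have been made or every bigram at an active boundary has frequency below $\theta$. At most $2\beta$ replacements are made.*

*Proof.* Each active boundary stores links to its current active neighbors, a pointer to the record of its bigram, and a pointer to the size counter of its cluster. A link is null if an inactive boundary intervenes. A record stores a bigram, its frequency, and the left-to-right list of boundaries that it had when it was created. The initial lists are read from the index.

Records are kept in $f$ doubly linked lists by frequency, initially in lexicographic order. A record is appended to the appropriate list when it is created or its frequency changes. A turn takes the first record of the highest nonempty list. By Lemma 1, finding these lists takes $O(f)$ time in total.

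To perform the turn $X\to xy$, traverse the list of $xy$. Skip boundaries that no longer have this bigram, and greedily select non-adjacent ones. Remove the selected boundaries and relabel their surviving neighbors from left to right.

By Lemma 1, two relabeled boundaries receive the same new bigram exactly when they had the same record and $X$ appears on the same sides of them. So three slots in the old record (left, right, both), stamped with the turn, locate the new record without hashing. The clusters and frequencies of new bigrams are computed from their lists, using fresh counters.

An old cluster of size at least two is a run of one symbol. A turn either destroys it or takes boundaries from its ends, and never merges it with another cluster. Hence decrementing its counter maintains the frequency.

A replacement removes or relabels at most three boundaries. Each list is traversed at most once, and all its entries have been removed or relabeled by the end of that turn. Fewer than $\beta+f$ replacements are made. So the simulation takes $O(\beta)$ steps after the $d$ initial records are set up.

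We do not store the per-boundary array in full. The counter of an initial cluster is a separate field at its first boundary, so every initial entry is computable from the index in constant time. Divide the array into blocks of $B=\lceil\sqrt{H/\beta}\,\rceil$ entries, keep one pointer per block, and create a block when it is first written. This costs $O(H/B+\beta B)=O(\sqrt{H\beta})$ time and words. ∎

To obtain the edits, sort the removed boundaries and look up their positions in a left-to-right list of the active positions. For each maximal interval $i,\dots,j$ of removed boundaries, delete $S[i..j+1]$ and insert at $i$ the latest name that removed one of them. This gives $O(\beta)$ edits.

## 4 Optimal Time and Space Construction of Re-Pair Grammars

**Theorem 4.** *Let $T$ be a string of length $N$ over $\{0,\dots,\sigma-1\}$ in which every character occurs, stored in $N$ words of $\lceil\log N\rceil$ bits. A deterministic in-place algorithm overwrites $T$ with a Re-Pair grammar of $T$ in $O(N)$ time. The same holds if Re-Pair is stopped after a prescribed number of turns.*

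Our plan is to give every phase a workspace proportional to the total number of replacements, so that $O(1)$ phases suffice. Early phases get this space from the repetitions still in the string, and later ones from the replacements already made.

We first allow $L=\lceil N^{0.999}\rceil$ spare cells, and remove them in Section 4.5. For that purpose we use cells of a general capacity. Let $G$ be the least power of two that is at least $N^{0.95}$. A *cell* holds an integer in $[0,Q)$, where $Q$ is a multiple of $G$ and $\Omega(N)\le Q\le N^{O(1)}$. We count a cell as $q=\log Q\ge\lambda-O(1)$ bits. Bit strings are stored $\lfloor q\rfloor$ bits per cell, which wastes $O(1)$ bits per $\lambda$ bits stored.

**Theorem 5.** *Let a string of length $n\le N$ over $[0,\nu)$ be stored at the start of an array of $n+L$ cells. Re-Pair with names $\nu,\nu+1,\dots$, limited to any given number of turns that is at most $Q-\nu$, can be run in $O(N)$ time within this array and $O(1)$ further words. Optionally, all bigrams that contain a symbol below a given bound $\nu_0\le\nu$ are ignored.*

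Ignored bigrams are simply discarded in Lemma 2. They never become active, and we do not mention them again in the proof.

We call $O(N^{0.99})$ words *negligible*. Such amounts fit in the spare cells and are omitted from space bounds. The array is divided into pages of $\lceil N^{0.02}\rceil$ cells, managed by a free list. A stream is a linked list of pages, and reading it destructively releases its pages. A random access array has a page table. We use $O(G)$ streams and $O(1)$ arrays, so the overhead is negligible and all free space is usable. At the end we copy the output into one stream and permute its pages into order in $O(N)$ time.

A string stored with one symbol per cell is called *plain*.

### 4.1 Pack the String

**Lemma 6.** *A string $S$ of length $n\le N$ has a packed form, which marks some number $\mu$ of boundaries, with the following properties. Each operation takes $O(N)$ time.*

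*(a) Every boundary that shares its bigram with another boundary is marked.*

*(b) The packed form occupies $n-\Omega(\mu)$ cells, and $S$ can be scanned from it together with the marks.*

*(c) Packing and unpacking run within $n$ cells.*

*(d) Given a sorted list of $e$ edits that turn $S$ into $S'$ with $|S'|\le N$, the packed $S$ can be turned into the plain $S'$ in two stages. The first enlarges the packed form by $O(e)$ words. The second does not use the list, and occupies at most the larger of its initial size and $|S'|$ cells.*

*Proof.* The *digit* of a symbol $x$ is $x\bmod G$. A digit is *big* if more than $N^{0.1}$ positions have it, so there are at most $N^{0.9}$ big digits. One counting scan finds them. A second, destructive scan splits $S$ into two parts.

**Big digits.** The $E$ positions with big digits go to one stream. An entry consists of the $\gamma$-coded distance from the previous such position, the rank of the digit among the big digits, and $\lfloor x/G\rfloor$. Any $t$ entries take at most
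$$t\bigl(2\log(N/t)+0.9\lambda+(q-0.95\lambda)+O(1)\bigr)\tag{1}$$
bits. This is at most $t(q-0.02\lambda)$ if $t\ge N^{0.99}$, and negligible otherwise.

**Other digits.** Let $u_1\cdots u_r$ be the remaining subsequence, and let $u_{r+1}=0$. We keep one queue per digit. For $j=1,\dots,r$, we append the *item*
$$G\lfloor u_j/G\rfloor+(u_{j+1}\bmod G)$$
to the queue of the digit of $u_j$. An item fits in a cell because $G$ divides $Q$. If we know the digit of $u_j$, the next item in that queue gives $u_j$ and the digit of $u_{j+1}$. So the first digit and one cursor per queue suffice for scanning.

A queue has at most $N^{0.1}$ items. We sort a copy of it and put the values that occur at least twice in its dictionary. The dictionaries share one array, each starting on a new page. An item whose value is in the dictionary is *coded*: we store its dictionary index and its $\gamma$-coded distance from the previous coded item of the queue. The other items stay *raw* in a separate stream. Including its share of the dictionary, a coded item costs at most
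$$q/2+0.1\lambda+0.2\lambda+O(1)\le q-0.1\lambda$$
bits.

**Marks.** Mark boundary $i$ if $S[i]$ or $S[i+1]$ has a big digit, or if the item of $S[i]$ is coded. Two boundaries with the same bigram and no big digit produce equal items in the same queue, which proves (a). If $C$ items are coded, then $\mu\le2E+C$ and we save $0.02\lambda E+0.1\lambda C\ge0.01\lambda\mu$ bits. This proves (b). Packing runs within $n$ cells, since (1) applies to every prefix of the stream and queues are recoded one at a time.

**Edits.** In the first stage we read $S$ destructively and write a new stream and new queues, keeping the dictionaries. Inserted symbols always go to the queues. The item of a surviving symbol stays coded if it was coded and its value is unchanged, and all other items are raw. An edit affects $O(1)$ items and distances. So what has been written never exceeds what has been consumed by more than $O(e)$ words.

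In the second stage we make each queue entirely raw and release its dictionary. A queue still has at most $N^{0.1}$ coded items, so one conversion needs negligible temporary space. We first convert the queues that thereby shrink, and then the others. The occupied space therefore first falls and then rises, and by (1) it ends at no more than $|S'|$ cells. Finally we merge the queues and the stream destructively. Since (1) applies to every suffix of the stream, this runs within $|S'|$ cells. Unpacking is the case $e=0$. ∎

### 4.2 Embed the Occurrence Lists

Packing may free only a small fraction of a word per repeated bigram occurrence, whereas a plain index needs several words for each. We therefore let the index replace the symbols next to the active boundaries.

**Lemma 7.** *Let $U$ be a plain string with $h=\Omega(L)$ active boundaries, and let the table of the $d\le h$ active bigrams be given. We can convert $U$ into a form of $|U|-\Omega(h)+O(d)$ cells that answers the bigram and list queries of an index and lists the active positions in order. The conversion and its inverse take $O(N)$ time and $O(h)$ additional words. The constants in these space bounds do not depend on the constant in $h=\Omega(L)$.*

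*Proof.* Find the active boundaries by Lemma 2(a). They form $s$ *segments*, which are maximal intervals of adjacent active boundaries, and they touch exactly $h+s$ symbols. Delete these symbols from $U$. Store the distances between active positions in $\gamma$-code, using at most $0.003\lambda h$ bits.

Let $P[1..h]$ list the numbers of the active boundaries, sorted by bigram and then by number. Boundaries with the same bigram form a range of $P$, as do boundaries with the same first symbol. We store the bigram ranges in $O(d)$ words and a bit vector. With each bigram $xy$ we also store the start of the range whose first symbol is $y$. It now suffices to evaluate $P$ and $P^{-1}$ in constant time.

Let $W=\lceil N^{0.9}\rceil$. Call a symbol *common* if it is the first symbol of more than $W$ active boundaries. There are at most $N^{0.1}$ common symbols. Let $J$ be the set of boundaries that are not last in their segment and whose second symbol is not common. Fix the parity taken by at least half of $J$. An entry $j$ of $P$ is stored in one of three ways.

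- **Type I:** $j\in J$ and $j$ has the fixed parity. Store the offset of the entry $j+1$ within the range of its first symbol. This offset is less than $W$.
- **Type II:** both symbols of $j$ are common. Store $j\bmod W$. Along the entries of this type, $\lfloor j/W\rfloor$ changes only $O(N^{0.3})$ times, so a bit vector and a negligible table give it.
- **Type III:** otherwise. Store $j$ in full.

Each type has its own array, addressed by rank queries on bit vectors. If $j$ has Type I, then $j+1$ has the other parity and a first symbol that is not common, so it has Type III. Hence $P$ can be evaluated in constant time.

For $P^{-1}$ we use shortcuts [15]. On each cycle of $P$ longer than 400, sample every 400th element and link it to the previous sample. To invert $j$, follow $P$ to a sample, take its link, and follow $P$ until $j$ is next. Shorter cycles are traversed directly. The links take at most $0.005\lambda h+O(h)$ bits.

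Let $h_1$ and $h_2$ count the entries of Types I and II. At most $|J|+s$ boundaries have a second symbol that is not common. The same bound holds for first symbols, since such a boundary starts a segment or follows a member of $J$. Thus
$$h\le h_2+2|J|+2s\le4(h_1+h_2+s).$$
The deleted symbols occupied at least $(h+s)\lambda-O(h)$ bits. The entries of $P$ occupy at most $h\lambda-0.1\lambda(h_1+h_2)+O(h)$ bits. The difference is at least $0.025\lambda h-O(h)$. After paying for distances, links and bit vectors, at least $0.01\lambda h$ bits remain saved, apart from the $O(d)$ words.

Everything is built by sorting and scanning arrays of $O(h)$ words. The deleted symbols can be read off the bigrams of the active boundaries, which gives the inverse conversion. ∎

### 4.3 Perform a Phase

A phase starts and ends with $S$ plain. Let $F\ge L$ be the number of free cells at its start. We use constants $c_0,p,K,\epsilon$, fixed in this order.

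Pack $S$, and let $k=\lfloor c_0(F+\mu)\rfloor$. By Lemma 6(b), for small enough $c_0$ there is room for every structure of $O(k)$ words used below. Find the $k$ most frequent marked bigrams by Lemma 2(b), and let $f$ be the maximum frequency. If no bigram has frequency at least two, we unpack and finish.

Call a bigram *heavy* if its frequency is at least $K$. All its boundaries are marked, so for large $K$ there are at most $\mu/K\le k$ heavy bigrams, and we have found them all. We count their boundaries by Lemma 2(a) and distinguish three cases.

**Case 1: $f<K$.** Let $\theta=f$. Activate all bigrams of frequency $f$, or $\lfloor k/(2K)\rfloor$ of them if there are more.

**Case 2: $f\ge K$, with at most $k$ heavy boundaries.** Let $\theta=K$, and activate all heavy bigrams.

In both cases $H\le k$. We build a plain index by sorting, run Lemma 3 with $\beta=H$, and apply the edits by Lemma 6(d). Between its two stages we release all temporary data, keeping only the rules. The new rules and the plain $S'$ together take at most $|S|$ cells, so the second stage fits.

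**Case 3: $f\ge K$, with $H>k$ heavy boundaries.** Let $\beta=\lfloor\epsilon H\rfloor$. If $f>\beta$, we unpack and perform a single turn by a scan. Otherwise let $\theta=K$, activate the $d\le H/K$ heavy bigrams, and perform the following transitions.

**Transition 1:** Cut $S$ into $p$ pieces, each with $H/p\pm O(1)$ heavy boundaries inside it. Keep only the cut positions, unpack $S$, and pack each piece separately.

**Transition 2:** Recompute the heavy bigrams. For $K\ge2p$, each of them occurs twice inside some piece and is therefore marked. If the pieces have $\mu'$ marks in total, we apply Lemma 2(b) with parameter $\lfloor c_0(F+\mu')\rfloor$. We show below that $\mu'\ge H/2$, so this parameter is at least $d$ for large $K$.

**Transition 3:** One piece at a time, unpack it and convert it by Lemma 7. Store the $p-1$ boundaries at the cuts explicitly. Add two bit vectors of length $H$ for adjacency and cluster starts. Since $p$ is constant, the result is an index of $S$.

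**Transition 4:** Run Lemma 3 with budget $\beta$, and compute the edits.

**Transition 5:** One piece at a time, convert it back to plain form, apply its edits by a scan, and pack it. No piece becomes longer.

**Transition 6:** Release all temporary data, keeping the rules. Unpack the pieces and concatenate them.

We now check the space. At most $2\beta$ replacements affect at most $6\beta$ boundaries. All but at most $d$ of the unaffected heavy boundaries of a piece share their bigram with another boundary of that piece. So, both before and after editing, a packed piece has at least
$$H/p-O(1)-H/K-6\epsilon H\ \ge\ H/(2p)$$
marks, provided that $K$ and $1/\epsilon$ are large compared with $p$.

By Lemmas 6 and 7, every packed or converted piece therefore saves at least $c_1H/p$ cells. Here $c_1>0$ is independent of $p$, because a large $K$ absorbs the $O(d)$ term. During Transitions 3–5 at most one piece is plain, so at least $c_1H/2$ cells are available. These transitions need
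$$O\bigl(H/p+H/K+\sqrt{\epsilon}\,H\bigr)+o(H)$$
words. This fits once $p$, and then $K$ and $1/\epsilon$, are large enough. Transitions 1 and 6 fit by Lemma 6(c).

In every case a phase takes $O(N)$ time. If the limit on turns is reached, we end the simulation there and complete the phase as usual.

### 4.4 Bound the Number of Phases

Every phase but the last either decreases $\min(f,K)$ or makes $\Omega(k)$ replacements. This is immediate in Cases 2 and 3, and in Case 1 when all bigrams of frequency $f$ are active. Otherwise, each of the $\lfloor k/(2K)\rfloor$ active bigrams must lose a boundary, and a replacement affects at most three boundaries.

Let $\rho^*$ be the number of replacements in the whole run. Since $\min(f,K)$ decreases fewer than $K$ times, it suffices to ensure that every phase has
$$F+\mu=\Omega(\rho^*).\tag{2}$$

Suppose that $\rho$ replacements have been made. By Lemmas 1 and 6(a), every boundary that will be removed later is marked now, so $\mu\ge\rho^*-\rho$. A turn of frequency $f\ge3$ frees $f-2\ge f/3$ cells after its rule is stored. Hence (2) holds up to and including the first phase with $f=2$.

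Turns of frequency two free no cells, so we take space from their rules. Let the first phase with $f=2$ have $d$ active bigrams. As long as one of them still has frequency two, the algorithm of Lemma 3 chooses the lexicographically smallest such bigram. A turn affects at most six of them. So the first $t=\lceil d/6\rceil$ rules of the phase are sorted, and we call them the *sorted block*. If the run stops earlier, the block consists of the rules that this phase did create.

We compress the block by the idea used for sorted keys in [7]. Divide the first symbol of each rule by $\lceil Q/\sqrt N\rceil$, and store only the remainder. The quotients are non-decreasing, so $O(\sqrt N)$ counters represent them. This saves $\lambda/2-O(1)$ bits per rule, and a scan undoes it at the end of the run.

Let $\rho_2$ be the number of replacements in all turns of frequency two. If that first phase activated all bigrams of frequency two, then $\rho_2\le4d$ by Lemma 1. Otherwise $d=\Omega(k)=\Omega(\rho^*)$. In both cases the sorted block has $\Omega(\rho_2)$ rules. All later phases thus have $F=\Omega(\rho^*)$. So (2) always holds, there are $O(1)$ phases, and Theorem 5 follows.

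### 4.5 In-place Implementation of the Spare Cells

Let $c$ be the small constant power of $1/2$ fixed in Appendix A. That appendix handles $\sigma>(1-c)2^w$, so assume here that $\sigma\le(1-c)2^w$.

Set $Q=(1-c/2)2^w$, which is a multiple of $G$. Choose a constant $B$ with $(1-c/2)^B\le1/2$. Then $B$ cells, read as a number in base $Q$, fit in $Bw-1$ bits and can be accessed in constant time. The input array therefore holds $N+\Omega(N/w)\ge N+L$ cells. We convert to this layout from left to right, and back from right to left.

Run Theorem 5 with $\nu=\sigma$. If it finishes within $Q-\sigma$ turns, we convert back and are done. Otherwise it has created $Q-\sigma\ge cN/2$ rules. We leave these in base $Q$, where they save $\Omega(N/w)\ge L$ words, and convert only the current string back to full words. We run Theorem 5 on that string with $Q=2^w$. This time the names cannot run out, since $\sigma+m\le N$. Finally we shift the second output and expand the first rules. Together with Appendix A, this proves Theorem 4.

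**Remark.** This subsection uses the assumption that all characters occur only to ensure that the names fit. So Theorem 4 also holds without that assumption whenever $\log N\le w=O(\log N)$, $\sigma\le(1-\Omega(1))2^w$, and the names fit in a word.

## 5 Optimal Time and Space Restoration of the Input

For each of the at most two runs of Theorem 5, the construction retains $O(1)$ words: its first name, its number of rules, the length of its final string, and the location of its sorted block. We undo the runs in reverse order, in the same cell layouts. Appendix A explains how to recover the layout in its case.

While undoing a run, we keep the remaining part of its sorted block compressed. Consider the state after any number of its turns, with $\rho$ replacements made. We have $F=\Omega(\rho)$, because turns of frequency at least three free space, each rule of the block saves $\Omega(1)$ cells, and the whole block saves $\Omega(\rho_2)$ cells. We also have $\mu\ge\rho^*-\rho$. So (2) holds in every such state. We repeat the following steps until no rule remains.

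1. Pack $S$ and let $k=\lfloor c_0(F+\mu)\rfloor$, with $c_0$ small enough for the steps below.
2. Count the occurrences in $S$ of the names of the last $k$ rules, or of all rules if there are fewer. From the last rule backwards, add the count of each name to those of its two right-hand symbols, whenever these are among the counted names. This gives the number of replacements made by each of these turns.
3. If the last turn made more than $k$ replacements, move its rule to registers, release the counts, unpack, and undo the turn by a scan.
4. Otherwise, take the longest final sequence of turns with at most $k$ replacements in total. Expand their names with a stack to obtain $O(k)$ edits. Apply Lemma 6(d), releasing these rules and all temporary data between its two stages.

Each iteration takes $O(N)$ time. It ends in an earlier state of Re-Pair, which fits in the array. Two consecutive iterations either finish or undo more than $k=\Omega(\rho^*)$ replacements, so there are $O(1)$ iterations. This gives the following theorem.

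**Theorem 8.** *From the output of Theorem 4 and $O(1)$ words retained by its algorithm, $T$ can be restored deterministically in $O(N)$ time and in-place.*

## A Appendix

We prove Theorems 4 and 8 for $\sigma>(1-c)2^w$. Let $\kappa$ be a sufficiently large constant, and put
$$\Gamma=2^{3\kappa},\qquad c=\Gamma^{-3}/4,\qquad M=2^w/\Gamma\le N.$$
We may assume $\sigma<2^w$, since otherwise all characters are distinct and there is nothing to do.

Split a value $x$ into its *group* $\lfloor x/\Gamma\rfloor\in[0,M)$ and three low fields of $\kappa$ bits. A group is *pure* if each of its $\Gamma$ values occurs exactly once in $T$. A position is pure if its group is. Fewer than $c2^w$ characters are repeated, and fewer than $c2^w$ values are missing. So at most $2c2^w=M/(2\Gamma^2)$ groups are impure. Over the positions of a pure group, the exclusive or of each low field is zero.

Within each block of $w$ words, we gather the low fields into $3\kappa$ words and shift the groups together. This takes $O(w)$ time and $O(1)$ words per block, and is reversible. The low fields of a last incomplete block go to $O(1)$ extra words. We now have an array $g[1..N]$ of groups and three arrays $D_1,D_2,D_3$ of low fields, each accessible as a contiguous bit string.

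### A.1 Borrow $\kappa M/2$ Bits

We can reversibly free $\kappa M/2$ bits in $O(N)$ time, without touching $g$ or $D_2$ and without knowing which groups are pure. Let $Y[0..M-1]$ be the first $M$ entries of $D_3$. Make four passes over the positions $i$, each of which is invertible.

1. From right to left, swap $D_1[i]$ and $Y[g[i]]$.
2. Set $Y[g[i]]\leftarrow Y[g[i]]\oplus D_1[i]$.
3. Set $D_1[i]\leftarrow D_1[i]\oplus Y[g[i]]$.
4. From left to right, swap $D_1[i]$ and $Y[g[i]]$.

Consider a nonempty group whose entry of $Y$ is initially $y$ and whose fields in $D_1$ have exclusive or $z$. After pass 1 its last field is $y$. After pass 2 its entry of $Y$ is $y\oplus z$. After pass 3 its last field is $z$, and pass 4 moves this to $Y$. Hence $Y$ is now zero at every pure group.

Encode a zero entry of $Y$ by the bit 0, and any other entry by itself followed by the bit 1. The total saving is at least $(\kappa-1)M-\kappa M/(2\Gamma^2)\ge\kappa M/2$ bits. To encode in-place, find the prefix of $Y$, possibly empty, with the smallest saving, and encode only the entries after it. Writing then never overtakes reading, and the saving is no smaller. The code can be decoded in-place from right to left. Doing so and undoing the four passes *returns* the borrowed bits.

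### A.2 Reduce to Theorem 5

**Transition 1:** Borrow $\kappa M/2$ bits, and compute there the bit vector $\Pi$ of pure groups. Since every character occurs, a group is pure exactly when all its values are below $\sigma$ and it has $\Gamma$ positions. Counters capped at $\Gamma+1$ decide this in $O(1)$ scans, each handling a constant fraction of the groups.

**Transition 2:** Delete from $D_2$ the field at the first position of each pure group, which is implied by the other fields of the group. First positions are recognized in a scan with $M$ flag bits. This frees at least $\kappa M/2$ bits at the end of $D_2$, which we call the *reserve*. Copy $\Pi$ to the reserve, prepare its complement for rank and select, and return the borrowed bits.

**Transition 3:** Rename each value $x$ as $\varphi(x)$. If its group is pure, then $\varphi(x)$ is that group. If its group is the $r$-th impure one, counting from zero, then $\varphi(x)=M+r\Gamma+(x\bmod\Gamma)$. All new values are below
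$$Q=\bigl(1+1/(2\Gamma)\bigr)M,$$
which is $\Omega(N)$ and a multiple of $G$.

Since $Q^\Gamma<2M^\Gamma$, a block of $\Gamma$ cells fits in $\Gamma$ entries of $g$ and one more bit, which we take from the reserve. A last incomplete block goes to extra words. We rename block by block in one scan. The same scan deletes the fields of impure positions from $D_1,D_2,D_3$, using the flag bits to keep its place in $D_2$.

The reserve also supplies the $L$ spare cells, which take $o(M)$ bits. Altogether it holds $O(M)$ bits, with a constant independent of $\kappa$, so it suffices for large $\kappa$.

**Transition 4:** Run Theorem 5 with $\nu=\varphi(\sigma)$, ignoring bigrams that contain a symbol below $M$. Those symbols stand for characters that occur once, and such characters never take part in a turn. On all other values $\varphi$ is injective, and it maps $\sigma,\dots,2^w-1$ to consecutive integers. So this is a run of Re-Pair on $T$, up to renaming. Pad its output to length $N$ with $\varphi(\sigma)$.

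**Transition 5:** The pure symbols appear in the padded output in their original order. The shortened arrays $D_1,D_2,D_3$ depend only on this subsequence. We can therefore reverse Transition 3 on the output. Shift each array to the right end of the area it had before Transition 3, and expand it from left to right. At impure positions, invert $\varphi$ by select and insert the low fields.

Each value of a pure group still occurs exactly once, so we can borrow bits again. Copy $\Pi$ to the borrowed area, and expand $D_2$ with zeros in place of the deleted fields. Recompute those fields by exclusive or, in $O(1)$ batches of groups. Finally, return the borrowed bits and reassemble the words.

Each transition takes $O(N)$ time and $O(1)$ extra words, which completes the proof of Theorem 4.

For Theorem 8, we apply the same transitions to the padded output, with the algorithm of Section 5 in Transition 4. Only the test for purity changes. A group is pure in $T$ exactly when all its values are below $\sigma$ and it has $\Gamma$ positions in the output, none of them in a rule. Since every character occurs in the output, counting positions in rules twice implements this test.
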